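# Cuspidally Abelian Liftings of Sections and Rational Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the first, abelian, step of cuspidalisation already contains the whole of the Grothendieck anabelian section conjecture. A section of the arithmetic fundamental group of a proper hyperbolic curve over a finitely generated field $k$ of characteristic $0$ comes from a rational point if and only if, over $k(t)$, it lifts to the cuspidally abelian Galois group. One puncture and one prime suffice, and no birational conjecture is needed. We also construct uniformly good sections, over slim and regular fields, which admit no cuspidally abelian lifting.

**Contents**

§0. Introduction
§1. The Extension Attached to a Section
§2. Cuspidalisation at a Non-Constant Point
§3. Applications to the Section Conjecture
§4. Uniformly Good Sections which do not Lift

## §0. Introduction

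Let $X$ be a smooth, proper, geometrically connected curve of genus at least $2$ over a field $k$. Fix a non-empty set $\Sigma$ of primes different from $\operatorname{char}(k)$. The geometrically pro-$\Sigma$ fundamental group of $X$ is an extension
$$1\to\Delta_X\to\Pi_X\xrightarrow{\operatorname{pr}}G_k\to1 .$$
A point $x\in X(k)$ gives a section $s_x$ of $\operatorname{pr}$, up to conjugation by $\Delta_X$. Such sections are called *point-theoretic*. The open part of the conjecture in [Grothendieck] is the following.

**Grothendieck's Anabelian Section Conjecture (GASC).** *If $k$ is finitely generated over $\mathbb Q$ and $\Sigma$ is the set of all primes, then every section of $\Pi_X$ is point-theoretic.*

A proof of the analogue over $p$-adic fields has recently been given in [OpenAI]. Over number fields the GASC is known for special curves, such as $X_0(N)$ and the Fermat curves over $\mathbb Q$ (cf. [OpenAI], [Zhou]).

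Saïdi proposed to approach the GASC in two stages (cf. [Saïdi]). The first, *cuspidalisation*, is to lift a section to the absolute Galois group of the function field of $X$. The second is to prove the birational section conjecture. The first stage begins with the *cuspidally abelian* quotient $G_X^{\text{c-ab}}$ of that Galois group, in which the kernel of the map to $\Pi_X$ is made abelian. Theorem 2.7 of [Saïdi] asserts the following (the terms are recalled in 3.3 and 4.1).

**(L)** *Over a slim and $\Sigma$-regular field, every uniformly good section lifts to the cuspidally abelian Galois group.*

Bresciani later showed that the second stage can be avoided if one lifts all the way to the absolute Galois group after base change to $k(t)$ (cf. [Bresciani]). Pop extended this to more general fields, and proved a version for $\mathbb Z/\ell$-abelian-by-central birational Galois groups with $\ell$ odd (cf. [Pop]). In both results the curve is punctured at all of its points, and commutators of inertia elements are retained.

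Our main result is that one abelian step, at one point, is enough. For an extension $K/k$, write $s_K$ for the base change of a section $s$. For $\xi\in X(K)$, write $U_\xi=X_K\setminus\{\xi\}$. Let $F=k(X)$, and let $\eta\in X(F)$ be the generic point.

**Theorem A.** *Let $k$ be finitely generated over $\mathbb Q$, let $\ell\in\Sigma$, and let $s$ be a section of $\Pi_X$. The following are equivalent.*

(i) *$s$ is point-theoretic.*

(ii) *$s_{k(t)}$ lifts to $G^{\text{c-ab}}_{X_{k(t)}}$.*

(iii) *$s_F$ lifts to the largest quotient of $\Pi_{U_\eta}$ whose cuspidal subgroup is abelian and killed by $\ell$.*

(iv) *For some function field $K$ of a geometrically connected curve over $k$, and some non-constant point $\xi\in X(K)$, the section $s_K$ lifts to $\Pi^{\text{c-ab}}_{U_\xi}$.*

The theorem holds for every $\Sigma$, including $\Sigma=\{\ell\}$, where sections which are not point-theoretic do exist (cf. [Hoshi]). It has the following consequence for (L).

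**Theorem B.** *Let $k$ be a number field and $\Sigma$ the set of all primes. Assume that the jacobians of the geometrically connected finite étale covers of $X$ have finite Tate–Shafarevich groups. Then $s_{k(t)}$ is uniformly good for every section $s$ of $\Pi_X$. Hence the GASC holds for $X$ if and only if* (L) *holds for the sections $s_{k(t)}$.*

Thus (L) is much stronger than it appears. In the generality stated above it is false.

**Theorem C.** *In each of the following cases the field $K=k(t)$ is slim and $\Sigma$-regular, and some proper hyperbolic curve over $K$ has a uniformly good section which does not lift to the cuspidally abelian Galois group.*

(a) *$k=\overline{\mathbb Q}\cap\mathbb Q_p$, and $\Sigma$ is the set of all primes.*

(b) *$k$ is a suitable finite field, and $\Sigma=\{\ell\}$.*

The idea behind Theorem A is as follows. A section $s$ determines an extension of $\pi_1(X)$ which plays the role of the fundamental group of "$X$ punctured at $s$". This extension never splits, whereas a lifting as in (iii) splits it at the generic point of $X$. The splitting must therefore ramify at some closed point, and this point turns out to induce $s$.

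The description of cuspidally abelian groups through the diagonal of $X\times X$ is due to Mochizuki (cf. [Mochizuki]). Locating a point by the Galois action on its inertia group goes back to [Nakamura], and the use of neighbourhoods of a section to [Tamagawa].

We do not prove the GASC, nor do we verify it for a new curve. Whether (L) holds over number fields remains open. The preprint [OpenAI] is used only in Theorem B. All references to [Saïdi] are to the arXiv version of October 2010.

## §1. The Extension Attached to a Section

### 1.1

Throughout, $k$ is perfect, and $X$ and $\Sigma$ are as in §0. Homomorphisms are continuous and subgroups are closed. A bar over a variety denotes base change to $\bar k$. In §1 and §2 we fix a prime $\ell\in\Sigma$ and a power $n>1$ of $\ell$. We put $\Lambda=\mathbb Z/n$ and $\Lambda(1)=\mu_n$.

For any extension $K/k$ we have $\Pi_{X_K}=\Pi_X\times_{G_k}G_K$, which defines $s_K$. For a non-empty open $U\subseteq X_K$, the *cuspidal subgroup* is $I_U=\ker(\Pi_U\to\Pi_{X_K})$. We set
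$$\Pi_U^{\text{c-ab}}=\Pi_U/[I_U,I_U],\qquad \Pi_U^{\text{c-ab}/n}=\Pi_U/[I_U,I_U]I_U^n,\qquad G_{X_K}^{\text{c-ab}}=\varprojlim_U\Pi_U^{\text{c-ab}} .$$

A *neighbourhood* of $s$ is a finite étale cover $Y\to X$ given by an open subgroup $\Pi_Y\subseteq\Pi_X$ containing $s(G_k)$. The subgroups $N\cdot s(G_k)$, with $N$ open and characteristic in $\Delta_X$, give a cofinal system of neighbourhoods. This system remains cofinal after any extension of $k$.

For a profinite set $\Omega=\varprojlim\Omega_i$, we write $\Lambda[[\Omega]]=\varprojlim\Lambda[\Omega_i]$ for the module of $\Lambda$-valued measures on $\Omega$. We write $\varepsilon$ for the total mass.

### 1.2

Let $Z$ be the complement of the diagonal in $X\times_kX$. The first projection $Z\to X$ is a family of hyperbolic curves, whose fibre over $\xi\in X(K)$ is $U_\xi$. Let $\Pi_Z$ be the quotient of $\pi_1(Z)$ obtained by replacing the kernel of $\pi_1(Z)\to\pi_1(X)$ by its maximal pro-$\Sigma$ quotient.

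We use the homotopy sequence of a family of hyperbolic curves (cf. [Stix], Proposition 2.7). It says that, for every geometric fibre $U$, the sequence
$$1\to\Delta_U\to\Pi_Z\to\pi_1(X)\to1$$
is exact. In particular,
$$\Pi_{U_\xi}=\Pi_Z\times_{\pi_1(X)}G_K\qquad(\xi\in X(K)).\tag{1.1}$$

The same construction for $X\times_kX$ gives the group $\Gamma=\pi_1(X)\times_{G_k}\Pi_X$. Put
$$I=\ker(\Pi_Z\to\Gamma)=\ker(\Delta_U\to\Delta_X),\qquad M=I/[I,I]I^n .$$
Conjugation makes $M$ a $\Gamma$-module.

Write $\bar a\in\Pi_X$ for the image of $a\in\pi_1(X)$. Let $\Omega$ be the profinite set $\Delta_X$, with the action of $\Gamma$ given by
$$(a,b)\cdot\gamma=b\,\gamma\,\bar a^{-1}.$$

**Lemma 1.2.1.** *There is an isomorphism of $\Gamma$-modules $M\simeq\Lambda[[\Omega]](1)$. The composite $I\to M\xrightarrow{\varepsilon}\Lambda(1)$ restricts to the canonical tame character on every inertia group of the diagonal.*

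*Proof.* Let $X'$ run over the connected Galois étale $\Sigma$-covers of the compactification of $U$, and let $U'\subset X'$ be the preimage of $U$. Then $I$ is the intersection of the groups $\Delta_{U'}$, so $M=\varprojlim H_1(U',\Lambda)$. We have exact sequences of finite groups
$$0\to H_2(X',\Lambda)\to\bigoplus_{X'\setminus U'}\Lambda(1)\to H_1(U',\Lambda)\to H_1(X',\Lambda)\to0 .$$

The transition maps on $H_2(X',\Lambda)$ are multiplication by the degrees of the covers. The map to $H_1(X',\Lambda)$ from the maximal abelian cover of $X'$ of exponent $n$ is zero. As $\ell\in\Sigma$, both outer terms vanish in the limit. The set $X'\setminus U'$ is a torsor under the group of the cover. Hence $M$ is free of rank one over $\Lambda[[\Delta_X]]$, and is generated by the image of any cuspidal inertia group $T\subset\Delta_U$.

The group $T$ is an inertia group of the diagonal. After conjugating it, we may assume that the corresponding decomposition group has image $\{(a,\bar a)\}$ in $\Gamma$. The decomposition group acts on $T$ by the cyclotomic character. The identity
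$$(a,b)(1,\gamma)=(1,b\gamma\bar a^{-1})(a,\bar a)$$
now gives the action of $\Gamma$. Each conjugate of $T$ maps to $\Lambda(1)\cdot[\gamma]$, for some $\gamma\in\Omega$, by its tame character. This gives the last assertion. ∎

### 1.3

Let $s$ be a section of $\Pi_X$. Its graph is the homomorphism
$$\pi_1(X)\to\Gamma,\qquad a\mapsto\bigl(a,s(\operatorname{pr}a)\bigr).$$
Through it, $\pi_1(X)$ acts on $\Omega$ by
$$a\cdot\gamma=s(\operatorname{pr}a)\,\gamma\,\bar a^{-1}.\tag{1.2}$$

**Definition 1.3.1.** Let $E_s$ be the pull back of $\Pi_Z/[I,I]I^n\to\Gamma$ along the graph of $s$. Let $\overline E_s$ be its push out along $\varepsilon$. Thus we have exact sequences
$$1\to M\to E_s\to\pi_1(X)\to1,\qquad 1\to\Lambda(1)\to\overline E_s\to\pi_1(X)\to1 .$$

**Lemma 1.3.2.** *Let $\xi\in X(K)$. Then $s_K$ lifts to $\Pi_{U_\xi}^{\text{c-ab}/n}$ if and only if $\xi_*:G_K\to\pi_1(X)$ lifts to $E_s$.*

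*Proof.* We have $\Pi_{X_K}=\Gamma\times_{\pi_1(X)}G_K$. The map $G_K\to\Gamma$ given by $s_K$ is the composite of $\xi_*$ with the graph of $s$. By (1.1), each of the two conditions says that this map lifts to $\Pi_Z/[I,I]I^n$. ∎

**Lemma 1.3.3.** *Let $B$ be a smooth, proper, geometrically connected curve over $k$. Let $\xi:B\to X$ be a non-constant morphism whose degree is not divisible by $n$. Then $\xi_*:\pi_1(B)\to\pi_1(X)$ does not lift to $\overline E_s$.*

*Proof.* Let $C$ be the preimage of $\pi_1(\overline X)$ in $\overline E_s$. It is a central extension of $\pi_1(\overline X)$ by $\Lambda(1)$. On $\pi_1(\overline X)$ the graph of $s$ is $a\mapsto(a,1)$. So $C$ is also the preimage of $\pi_1(\overline X)\times1\subset\Gamma$ in $\Pi_Z/\ker(I\to\Lambda(1))$.

Choose $b\in X(\bar k)$, and put $V=\overline B\setminus\xi^{-1}(b)$. The morphism
$$V\to\overline Z,\qquad v\mapsto(\xi(v),b),$$
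induces, for a suitable choice of paths, a homomorphism $\rho:\pi_1(V)\to C$ above $\xi_*$. At a point $v\in\xi^{-1}(b)$, this curve meets the diagonal with multiplicity equal to the ramification index $e_v$ of $\xi$. By Abhyankar's lemma and Lemma 1.2.1, the restriction of $\rho$ to inertia at $v$ is $e_v$ times the tame character.

Suppose that $\tau$ is a lifting of $\xi_*$ to $\overline E_s$. As $C$ is a central extension, $\rho\tau^{-1}$ is a homomorphism $\pi_1(V)\to\Lambda(1)$, that is, a class in $H^1(V,\mu_n)$. Since $\tau$ is unramified on $\overline B$, the residue of this class at $v$ is $e_v$. The residues of a class in $H^1(V,\mu_n)$ have sum zero in $\Lambda$. But $\sum e_v=\deg\xi\ne0$ in $\Lambda$, a contradiction. ∎

## §2. Cuspidalisation at a Non-Constant Point

In this section $k$ is any perfect field. We show that a cuspidally abelian lifting at a non-constant point produces an algebraic point of $X$.

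### 2.1

**Lemma 2.1.1.** *Let a pro-$\ell$ group $S$ act continuously on a profinite set $\Omega$. Suppose that $S$ fixes a measure $\mu\in\Lambda[[\Omega]]$ with $\varepsilon(\mu)\ne0$. Then some orbit of $S$ has fewer than $n$ elements.*

*Proof.* Write $\Omega$ as a projective limit of finite $S$-sets $\Omega_i$. The image of $\mu$ in $\Lambda[\Omega_i]$ is constant on orbits, and the order of each orbit is a power of $\ell$. An orbit with at least $n$ elements therefore has mass zero.

It follows that the set $\Omega_i'$ of points whose orbit has fewer than $n$ elements is non-empty. The $\Omega_i'$ form a projective system of non-empty finite sets. Any point of their limit has the required property. ∎

### 2.2

**Definition 2.2.1.** We call $s$ *point-theoretic at $\ell$* if there are a finite extension $L/k$, a point $P\in X(L)$, and an $\ell$-Sylow subgroup $S$ of $G_L$, such that $s|_S$ and $s_P|_S$ are conjugate under $\Delta_X$.

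**Theorem 2.2.2.** *Let $\xi:B\to X$ be as in Lemma 1.3.3, and regard $\xi$ as a point of $X$ over $K=k(B)$. If $s_K$ lifts to $\Pi_{U_\xi}^{\text{c-ab}/n}$, then $s$ is point-theoretic at $\ell$.*

*Proof.* By Lemma 1.3.2 there is a homomorphism $\sigma:G_K\to E_s$ above $\xi_*$.

Let $w$ be a valuation of $K^{\mathrm{sep}}$ above a closed point of $B$. Write $k(w)$ for the residue field of that closed point, and $I_w\subset D_w\subset G_K$ for the inertia and decomposition groups. Since $\xi$ is defined on all of $B$, the map $\xi_*$ kills $I_w$. On $D_w/I_w=G_{k(w)}$ it is a section attached to the point $P=\xi(w)\in X(k(w))$.

In particular $\sigma(I_w)\subseteq M$. The largest abelian quotient of $I_w$ killed by $n$ is $\Lambda(1)$. So $\sigma|_{I_w}$ is an element
$$\mu_w\in\operatorname{Hom}(\Lambda(1),M)=\Lambda[[\Omega]].$$
As $\sigma$ is a homomorphism, $\sigma|_{I_w}$ commutes with conjugation by $D_w$. Hence $\mu_w$ is fixed by $G_{k(w)}$. By (1.2), this group acts on $\Omega$ by
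$$g\cdot\gamma=s(g)\,\gamma\,s_P(g)^{-1}.\tag{2.1}$$

We claim that $\varepsilon(\mu_w)\ne0$ for some $w$. Otherwise the composite $G_K\to E_s\to\overline E_s$ kills every $I_w$. It then factors through $\pi_1(B)$, contrary to Lemma 1.3.3.

Fix such a $w$, and an $\ell$-Sylow subgroup $S_0$ of $G_{k(w)}$. By Lemma 2.1.1, an open subgroup $S\subseteq S_0$ fixes some $\gamma\in\Omega$. By (2.1), we have $s=\gamma s_P\gamma^{-1}$ on $S$.

Finally, choose an open normal subgroup $N\subseteq G_{k(w)}$ with $N\cap S_0\subseteq S$. Then $N\cap S=N\cap S_0$ is an $\ell$-Sylow subgroup of $N$. So $S$ is an $\ell$-Sylow subgroup of the open subgroup $NS$. Take $L$ to be the fixed field of $NS$. ∎

**Corollary 2.2.3.** *If $s_{k(t)}$ lifts to $G^{\text{c-ab}}_{X_{k(t)}}$, then, for every $\ell\in\Sigma$, the section $s_F$ lifts to $\Pi_{U_\eta}^{\text{c-ab}/\ell}$ and $s$ is point-theoretic at $\ell$.*

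*Proof.* A separating function on $X$ makes $F$ a finite separable extension of $k(t)$. The preimage of $G_F$ in $G^{\text{c-ab}}_{X_{k(t)}}$ is $G^{\text{c-ab}}_{X_F}$, which surjects onto $\Pi_{U_\eta}^{\text{c-ab}/\ell}$. This proves the first assertion. For the second, apply Theorem 2.2.2 with $B=X$, $\xi=\mathrm{id}$ and $n=\ell$. ∎

## §3. Applications to the Section Conjecture

### 3.1

Over finitely generated fields, weights allow us to pass from a Sylow subgroup to the whole Galois group.

**Lemma 3.1.1.** *Let $L$ be a finite field, or a finitely generated extension of $\mathbb Q$. Let $Y$ be a proper hyperbolic curve over $L$, and let $\ell\neq\operatorname{char}(L)$. Let $s$ and $s'$ be sections of the geometrically pro-$\ell$ fundamental group of $Y$. If they agree on an $\ell$-Sylow subgroup $S$ of an open subgroup $H\subseteq G_L$, then $s=s'$.*

*Proof.* Let $(N_j)_{j\ge1}$ be the lower central series of the geometric pro-$\ell$ fundamental group. Each $A_j=N_j/N_{j+1}$ is a free $\mathbb Z_\ell$-module of finite rank (cf. [Labute]). It is a quotient of $(T_\ell J)^{\otimes j}$, where $J$ is the jacobian of $Y$. It is therefore pure of weight $-j$, and no open subgroup of $G_L$ fixes a non-zero vector of $A_j$.

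The image of $G_L$ in $\mathrm{GL}(T_\ell J)$ has an open normal pro-$\ell$ subgroup. So the image of $S$ is open in it. Hence $A_j^S=0$.

Suppose that $s\equiv s'$ modulo $N_j$. Their difference modulo $N_{j+1}$ is a cocycle $c:G_L\to A_j$ which vanishes on $S$. Restriction from $H$ to $S$ is injective on $H^1(-,A_j/\ell^m)$ for all $m$, and hence on
$$H^1(-,A_j)=\varprojlim_mH^1(-,A_j/\ell^m).$$
So $c|_H$ is the coboundary of a vector. This vector is fixed by $S$, and is therefore zero.

Thus $c$ vanishes on an open normal subgroup $H'$ of $G_L$. It then takes values in $A_j^{H'}=0$. So $s\equiv s'$ modulo $N_{j+1}$. We conclude by induction, since $\bigcap N_j=1$. ∎

We shall use the following theorem (cf. [Mochizuki2], Theorem 19.1): for a hyperbolic curve over a finitely generated extension of $\mathbb Q$, distinct rational points give non-conjugate sections of the geometrically pro-$\ell$ fundamental group.

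**Proposition 3.1.2.** *Let $k$ be finitely generated over $\mathbb Q$. If $s$ is point-theoretic at some $\ell\in\Sigma$, then $s$ is point-theoretic.*

*Proof.* Take $L$, $P$ and $S$ as in Definition 2.2.1. Conjugate $s_P$ so that it agrees with $s$ on $S$.

Let $Y$ be a neighbourhood of $s$. The open subgroup $H=s_P^{-1}(\Pi_Y)$ of $G_L$ contains $S$. Let $L'$ be its fixed field. Then $s_P|_H$ is a section $s_Q$ attached to a point $Q\in Y(L')$ above $P$. By Lemma 3.1.1, the sections $s|_H$ and $s_Q$ become equal in the geometrically pro-$\ell$ fundamental group of $Y$.

Let $g\in G_k$. Conjugation by $s(g)\in\Pi_Y$ carries $s_Q$ to a section attached to $gQ\in Y(gL')$. It carries $s|_H$ to $s|_{gHg^{-1}}$. So, over the compositum of $L'$ and $gL'$, the points $Q$ and $gQ$ give the same pro-$\ell$ section, namely the restriction of $s$. By Mochizuki's theorem, $Q=gQ$. As $g$ was arbitrary, $Q\in Y(k)$.

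Therefore $P\in X(k)$, and every neighbourhood of $s$ has a rational point above $P$. These points form a projective system of non-empty finite sets. An element of the limit gives a decomposition group of $P$ contained in $\bigcap_Y\Pi_Y=s(G_k)$. Hence $s$ is a section attached to $P$. ∎

### 3.2

*Proof of Theorem A.* Suppose that $s=s_x$. Then $s_K$ is attached to $x\in X(K)$ for every extension $K/k$. A compatible system of roots of a uniformiser at $x$ lifts $s_K$ to the absolute Galois group of the function field of $X_K$. So (i) implies (ii), (iii) and (iv).

Condition (ii) implies (iii) by Corollary 2.2.3. Under (iii), apply Theorem 2.2.2 with $\xi=\mathrm{id}$ and $n=\ell$. Under (iv), apply it with $n$ a power of $\ell$ larger than $\deg\xi$. In both cases $s$ is point-theoretic at $\ell$, and Proposition 3.1.2 gives (i). ∎

### 3.3

We recall the notions of [Saïdi], §1, in terms of finite coefficients. Let $m$ run over the positive integers whose prime factors lie in $\Sigma$.

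For a neighbourhood $Y$ of $s$, the cohomology of $Y$ and of $Y\times_kY$ with coefficients in $\mu_m$ is that of $\Pi_Y$ and of $\Pi_Y\times_{G_k}\Pi_Y$ (cf. [Mochizuki], Proposition 1.1). Let $\delta\in H^2(Y\times_kY,\mu_m)$ be the class of the diagonal, and put
$$c_m(s,Y)=(\mathrm{id},s\circ\operatorname{pr})^*\delta\in H^2(Y,\mu_m).$$
For a rational point $y\in Y(k)$, the class $c_m(s_y,Y)$ is $c_1(\mathcal O(y))$.

The section $s$ is *well-behaved* if every $c_m(s,Y)$ lies in $\operatorname{Pic}(Y)/m$. It is *good* if
$$s^*:H^2(Y,\mu_m)\to H^2(G_k,\mu_m)$$
kills $\operatorname{Pic}(Y)/m$ for all $Y$ and $m$. It is *uniformly good* if it is good over every finite extension of $k$.

The next lemma is Proposition 1.5.2 of [Saïdi], combined with base change.

**Lemma 3.3.1.** *If $s$ is well-behaved, then $s_K$ is uniformly good for every extension $K/k$.*

*Proof.* It suffices to prove that every $s_K$ is good. We may test this on the cofinal system of the $Y_K$, where $Y$ is a neighbourhood of $s$.

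The group $\operatorname{Pic}(Y_K)$ is generated by closed points $y$ whose residue field $K'$ is separable over $K$. Let $y'\in Y(K')$ be the point defined by $y$. The class $c_1(\mathcal O(y))$ is the corestriction of $c_1(\mathcal O(y'))$, and $s_K^*$ commutes with corestriction. Finally,
$$s_{K'}^*\,c_1(\mathcal O(y'))=(s_{y'},s_{K'})^*\delta=y'^*c_m(s,Y).$$
The right hand side is the Chern class of a line bundle on $\operatorname{Spec}K'$, so it is zero. ∎

The following local-global argument follows the treatment of cycle classes in [Esnault-Wittenberg].

**Proposition 3.3.2.** *Under the hypotheses of Theorem B, every section $s$ of $\Pi_X$ is well-behaved.*

*Proof.* Let $Y$ be a neighbourhood of $s$, of genus $g$ and with jacobian $J$. At each place $v$ of $k$, the section of $\Pi_{Y_{k_v}}$ induced by $s$ is point-theoretic. This is [OpenAI], Theorem 1.1, at finite places, and [Mochizuki1], Corollary 3.13, at real places.

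So the images of the classes $c_m(s,Y)$ in $\operatorname{Br}(Y)$ form an element of the Tate module of
$$R=\ker\Bigl(\operatorname{Br}(Y)\to\prod_v\operatorname{Br}(Y_{k_v})\Bigr).$$
It suffices to show that $R$ has finite exponent, since its Tate module is then zero.

Put $d=2g-2$, and let $e$ be the order of the Tate–Shafarevich group of $J$. We use the exact sequence
$$\operatorname{Br}(k)\to\operatorname{Br}(Y)\to H^1(k,\operatorname{Pic}\overline Y).$$
The map $H^1(k,J)\to H^1(k,\operatorname{Pic}\overline Y)$ is surjective. Because $Y$ has a divisor of degree $d$, its kernel is killed by $d$. The same holds over each $k_v$.

Let $\alpha\in R$, and lift its image in $H^1(k,\operatorname{Pic}\overline Y)$ to $\beta\in H^1(k,J)$. Then $d\beta$ is locally trivial, so $ed\beta=0$. Hence $ed\alpha$ comes from a class $\alpha_0\in\operatorname{Br}(k)$. Each localisation of $\alpha_0$ dies on $Y_{k_v}$, and so is killed by $d$. By the Brauer–Hasse–Noether theorem, $d\alpha_0=0$. Thus $ed^2\alpha=0$. ∎

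*Proof of Theorem B.* The first assertion follows from Proposition 3.3.2 and Lemma 3.3.1. The field $k(t)$ is slim and $\Sigma$-regular (cf. 4.1). So (L), for the sections $s_{k(t)}$, says exactly that every $s$ satisfies condition (ii) of Theorem A. By that theorem, this is equivalent to the GASC for $X$. ∎

## §4. Uniformly Good Sections which do not Lift

### 4.1

A field $K$ is *slim* if every open subgroup of $G_K$ has trivial centre. It is *$\Sigma$-regular* if the $\ell$-adic cyclotomic character has infinite image for every $\ell\in\Sigma$.

The finite extensions of $k(t)$ are Hilbertian, so $k(t)$ is slim (cf. [Fried-Jarden], §16.11). It is $\Sigma$-regular whenever $k$ is. This applies when $k$ is a number field, a finite field, or $\overline{\mathbb Q}\cap\mathbb Q_p$.

By Lemma 3.3.1 and Corollary 2.2.3, Theorem C follows once we find a well-behaved section over $k$ which is not point-theoretic at some $\ell\in\Sigma$. The next two propositions provide such sections.

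### 4.2

Let $k=\overline{\mathbb Q}\cap\mathbb Q_p$, so that $G_k=G_{\mathbb Q_p}$. Let $\Sigma$ be the set of all primes, and assume that $X(k)\ne\varnothing$. The set $X(\mathbb Q_p)$ is uncountable, so it contains a point $x$ which is not algebraic. As $\Pi_X=\Pi_{X_{\mathbb Q_p}}$, this point defines a section $s$ of $\Pi_X$.

**Proposition 4.2.1.** *The section $s$ is well-behaved, and is not point-theoretic at $p$.*

*Proof.* Every neighbourhood of $s$ has a $\mathbb Q_p$-point. Since $k$ is henselian with completion $\mathbb Q_p$, every neighbourhood has a $k$-point.

Fix $Y$ and $m$. The class $\delta$ is inflated from $(\Pi_Y/N)\times_{G_k}(\Pi_Y/N)$ for some open characteristic subgroup $N\subseteq\Delta_Y$. A rational point on the neighbourhood given by $N\cdot s(G_k)$ yields a point $y\in Y(k)$ with $s_y\equiv s$ modulo $N$. Then $c_m(s,Y)=c_1(\mathcal O(y))$. So $s$ is well-behaved.

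Suppose that $L$, $P$ and $S$ are as in Definition 2.2.1, with $\ell=p$. Let $\widehat L$ be the completion of $L$, and $J$ the jacobian of $X$. The Kummer class of $[x-P]\in J(\widehat L)$ in $H^1(G_L,T_pJ)$ vanishes on $S$, and hence vanishes. So $[x-P]$ lies in $\bigcap_jp^jJ(\widehat L)$.

This group is finite, because $J(\widehat L)$ is a compact $p$-adic Lie group. Thus $[x-P]$ is a torsion point, and is algebraic. As $X$ embeds in $J$ by means of $P$, the point $x$ is algebraic. This is a contradiction. ∎

### 4.3

Let $k$ be finite and $\Sigma=\{\ell\}$. After enlarging $k$, assume that $G_k$ acts trivially on $H_1(\overline X,\mathbb F_\ell)$.

**Proposition 4.3.1.** *Every section of $\Pi_X$ is well-behaved, and some section is not point-theoretic at $\ell$.*

*Proof.* The first assertion holds because a smooth proper curve over a finite field has trivial Brauer group.

There are countably many pairs $(L,P)$, and each $G_L$ has a unique $\ell$-Sylow subgroup. By Lemma 3.1.1, each pair accounts for at most one conjugacy class of sections. So only countably many classes are point-theoretic at $\ell$.

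Sections correspond bijectively to elements of the fibre $\Phi$ of $\Pi_X$ over the Frobenius element. This fibre is a torsor under $\Delta_X$, and carries a Haar probability measure. It suffices to show that each $\Delta_X$-conjugacy class in $\Phi$ has measure zero.

Let $(\Delta_j)_{j\ge1}$ be the lower $\ell$-central series of $\Delta_X$. An element $\varphi\in\Phi$ acts trivially on $\Delta_1/\Delta_2=H_1(\overline X,\mathbb F_\ell)$, and hence on every $\Delta_j/\Delta_{j+1}$. So the centraliser of $\varphi$ in $\Delta_X/\Delta_{j+1}$ contains $\Delta_j/\Delta_{j+1}$. The class of $\varphi$ therefore has measure at most $1/|\Delta_j/\Delta_{j+1}|$.

These orders are unbounded, since $\Delta_X$ surjects onto a free pro-$\ell$ group of rank $2$. ∎

This completes the proof of Theorem C.

**Remark 4.3.2.** The proof of (L) in [Saïdi] extends a lifting from each finite level to the next (cf. loc. cit., proof of Theorem 2.6 (ii)). It uses the surjectivity of a map $H^1(G_k,M_1)\to H^1(G_k,M_2)$ between induced modules. By Shapiro's lemma and Kummer theory, this map is given by norms between the completed multiplicative groups of the residue fields of the cusps. Such norms need not be surjective.

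Theorem C shows that this step cannot be repaired in general. Theorem B shows that repairing it over $k(t)$, for a number field $k$, would deduce the GASC over $k$ from the finiteness of Tate–Shafarevich groups. The cuspidally central lifting of loc. cit., Proposition 2.4, is not affected.
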